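# The edge of the percolation cone in higher dimensions: differentiability and a 3/2 law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider first-passage percolation on $\mathbb Z^d$ with weights at least $1$ and an atom at $1$. Auffinger and Damron proved that for $d=2$ the limit shape is differentiable at the endpoint $N_p$ of its flat edge. For $d=3$ we describe the shape near $N_p$ up to constants, outside a thin horn around the rim of its flat facet. At height $s$ above the coordinate plane, the rim lies on an explicit parabola up to an error $O(s\log(1/s))$. If the atom is isolated, then at distance $t\ge Cs\log(1/s)$ beyond the parabola the shape lies below the facet by an amount of order $t^{3/2}(t+\sqrt s)^{1/2}$. We also identify, in every dimension, all supporting hyperplanes at every point of contact with the $\ell^1$ sphere, with a modulus of continuity.

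## 1 Introduction

Give the nearest-neighbor edges of $\mathbb Z^d$, $d\ge2$, independent weights $\tau_e$ with law $\mu$. The passage time $T(x,y)$ is the least total weight of a path from $x$ to $y$. Throughout, $\mu$ belongs to the class $\mathcal M_p$ of laws on $[1,\infty)$ with finite mean and $\mu(\{1\})=p\in(0,1)$. We say that $\mu$ *has a gap* if $\mu((1,1+\delta))=0$ for some $\delta>0$.

By the shape theorem ([CD], [ADH, Chapter 2]) there is a norm $g$ such that almost surely $T(0,z)/g(z)\to1$ as $|z|_1\to\infty$. Moreover $g(z)\le\mathbb ET(0,z)$ for $z\in\mathbb Z^d$. The unit ball $B_\mu$ of $g$ is the limit shape. We study the *excess*
$$\varphi(x)=g(x)-|x|_1\ge0 .$$
For $|x|_1\asymp1$, it is comparable to the distance by which $\partial B_\mu$ lies below the $\ell^1$ sphere in direction $x$.

### 1.1 Flat edges and facets

Call $x$ *saturated* if $\varphi(x)=0$. On the positive orthant $\varphi$ is convex and homogeneous, so the saturated points there form a closed convex cone, the *percolation cone*.

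An edge is *open* if its weight is $1$, and *closed* otherwise. A path is *oriented* if its steps are among $e_1,\dots,e_d$. We write $x\to y$ if an open oriented path leads from $x$ to $y$.

Let $\vec p_c$ be the threshold of oriented percolation in the plane. For $\vec p_c<p<1$, let $r_n$ be the largest value of $z_1-z_2$ reached on the line $z_1+z_2=n$ from the half-line $\{z_1+z_2=0,\ z_1\le z_2\}$. This *right edge* has a speed $\alpha\in(0,1)$ [D], and $(r_n-\alpha n)/\sqrt n$ has a Gaussian limit with variance $\sigma^2>0$ [K]. Put $N_p=(\frac{1+\alpha}2,\frac{1-\alpha}2)$, with $\alpha=0$ when $p=\vec p_c$.

**Theorem 1.1** (Durrett–Liggett [DL], Marchand [M], Auffinger–Damron [AD]). *Let $d=2$ and $p\ge\vec p_c$. The percolation cone is spanned by $N_p$ and its mirror image in the diagonal, and $\partial B_\mu$ is differentiable at $N_p$.*

The last assertion is the main theorem of [AD]. Recent work has taken it further in the plane. A manuscript of OpenAI [O] gives differentiability in all directions for gamma weights. Janjigian, Rassoul-Agha and Seppäläinen [JRS] prove the analogue for planar last-passage percolation with general weights, relying on the method of [AD] at the edge of the cone. At $p=\vec p_c$, Spece [S] shows that the excess at distance $t$ from the diagonal is $O(t^{2+\delta})$.

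These results are all planar. In three dimensions the flat edge becomes a facet with a curved rim, and we ask how the shape leaves that rim.

## 2 Main results

Constants $c,C>0$ depend only on $d$ and $\mu$ unless we say otherwise, and may change from line to line.

### 2.1 The order of contact in three dimensions

We use the coordinates
$$[n,X,k]=\Big(\frac{n+X}2,\frac{n-X}2,k\Big),$$
called *time*, *position* and *layer*. Thus $N_p=[1,\alpha,0]$.

**Theorem 2.1.** *Let $d=3$ and $\mu\in\mathcal M_p$ with $\vec p_c<p<1$. There are $c,C,\varepsilon_0>0$ such that the following holds for $0\le s\le\varepsilon_0$ and $0\le v\le\alpha+\varepsilon_0$. Put*
$$t=v-\alpha-2\sigma\sqrt s .$$

1. *If $t\le-Cs\log(1/s)$, then $\varphi[1,v,s]=0$.*
2. *If $t\ge Cs\log(1/s)$, then $\varphi[1,v,s]\le C\,t^{3/2}(t+\sqrt s)^{1/2}$. If $\mu$ has a gap, then*
$$c\,t^{3/2}(t+\sqrt s)^{1/2}\le\varphi[1,v,s]\le C\,t^{3/2}(t+\sqrt s)^{1/2}.$$

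By Theorem 2.3 below, the cone depends on $\mu$ only through $p$. So for every $\mu\in\mathcal M_p$ its rim at height $s$ is at
$$v=\alpha+2\sigma\sqrt s+O(s\log(1/s)).$$

For $s\log(1/s)\ll t\le\sqrt s$, the parameter $t$ is asymptotic to the distance in $v$ from the rim, and for a law with a gap
$$\varphi\asymp s^{1/4}t^{3/2}.$$
The exponent $3/2$ is that of the Pokrovsky–Talapov law for crystal facets [PT]. We know of no earlier occurrence of it at the edge of a percolation cone. For $t\ge\sqrt s$ it crosses over to the exponent $2$, which the Brownian web description of planar right edges [SS, VV] suggests.

**Remark.** One would most like to prove that, for $d=3$ and a law with a gap, $\varphi\asymp t^{3/2}$ as $t\downarrow0$ at each fixed point of the rim in the open orthant. We have not proved this. Theorem 2.1 concerns a neighborhood of $N_p$, and it omits the horn $|t|<Cs\log(1/s)$. Inside the horn, the error in our comparison with a solvable model exceeds the effect to be measured.

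### 2.2 Differentiability in every dimension

Let $\Delta=\{x\in[0,\infty)^d:|x|_1=1\}$, and let $\partial g(y)$ be the set of subgradients of $g$ at $y$.

**Theorem 2.2.** *Let $d\ge2$ and $\mu\in\mathcal M_p$. If $x\in\Delta$ is saturated, $y\in\Delta$, $|x-y|_1\le\frac12$ and $\zeta\in\partial g(y)$, then*
$$\max_j\zeta_j\le1+\frac{C}{\log(1/|x-y|_1)}.\tag{2.1}$$
*Consequently:*

1. *$g$ and $|\cdot|_1$ have the same subgradients at $x$. In particular, $\partial B_\mu$ is differentiable at $x$ if and only if no coordinate of $x$ vanishes.*
2. *If no coordinate of $x$ vanishes, then $\varphi(y)\le C_x|x-y|_1/\log(1/|x-y|_1)$.*

For $d=2$ this contains the theorem of [AD], including the critical case. For $d\ge3$ and $p\geq\vec p_c$, it shows that $B_\mu$ has a crease at $N_p$.

### 2.3 Decay of connection probabilities

For $z\in\mathbb N^d$, supermultiplicativity gives the limit
$$I(z)=-\lim_m \frac1m\log\mathbb P(0\to mz).$$
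The function $I$ is subadditive and extends homogeneously to rational vectors. It satisfies $\mathbb P(0\to z)\le e^{-I(z)}$ and $I(z)\le|z|_1\log(1/p)$. Put
$$\bar\tau=\mathbb E[\tau_e-1\mid\tau_e>1],\qquad p_\delta=\mu([1,1+\delta)),\qquad \omega(\varepsilon)=\varepsilon\log(2+1/\varepsilon).$$

**Theorem 2.3.** *Let $d\ge2$ and $\mu\in\mathcal M_p$. For rational $x\in\Delta$ and $0<\delta\le1$,*
$$\frac{\varphi(x)}{5\bar\tau}\le I(x)\le C\,\omega\big(\varphi(x)/\delta\big)+\log(p_\delta/p).$$
*Hence $x\in\Delta$ is saturated if and only if $I(x')\to0$ as $x'\to x$ through rational points of $\Delta$.*

A comparison of this kind for unoriented planar percolation goes back to [CCD].

Section 3 proves Theorem 2.3, which the other two proofs use. Section 4 proves Theorem 2.1, and Section 5 proves Theorem 2.2. The appendix contains an estimate for Brownian last-passage percolation.

## 3 Proof of Theorem 2.3

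For $z\in\mathbb N^d$, let $N(z)$ be the least number of closed edges on an oriented path from $0$ to $z$. Choose a minimizing path by looking only at which edges are open. This gives
$$\varphi(z)\le\mathbb ET(0,z)-|z|_1\le\bar\tau\,\mathbb EN(z).\tag{3.1}$$
The lower bound on $I$ follows by applying (3.1) and the next lemma to large multiples of $x$. The use of a monotone expected remaining distance is borrowed from Aldous [A].

**Lemma 3.1.** *$\mathbb EN(z)\le3+5\log\big(1/\mathbb P(0\to z)\big)$.*

*Proof.* Work in the box $\{0\le y\le z\}$. For a nonempty set $S$ of its vertices, let $N(S,z)$ be the least number of closed edges on an oriented path from $S$ to $z$, and let $h(S)=\mathbb EN(S,z)$. We prove by downward induction on $S$ that
$$\mathbb P(S\to z)\le2^{-\lfloor h(S)/3\rfloor},$$
which implies the lemma. We may assume $h(S)\ge3$.

Reveal one at a time the edges pointing out of the current set, adding the head of each open one. Stop when the current set $S'$ satisfies $h(S')\le h(S)-2$, or when no such edge is left. Adding one vertex in this way lowers $h$ by at most $1$, so $h(S')\ge h(S)-3$.

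We have $N(S,z)=N(S',z)$. Every revealed edge has its tail in $S'$, and an optimal path from $S'$ needs at most one such edge. Resampling the revealed edges therefore shows that $h(S)\le\mathbb Eh(S')+1$. Since $h(S')\le h(S)$, the exploration stops for the first reason with probability at most $\frac12$.

If it stops only for the second reason, then $S'$ is the whole cluster of $S$ and $h(S')>0$, so $S\not\to z$. If it stops for the first reason, all revealed edges leaving $S'$ are closed. By induction, the conditional probability of $S'\to z$ is then at most $2^{-\lfloor h(S)/3\rfloor+1}$. ∎

We turn to the upper bound on $I$. Let $I_\delta$ be the decay rate when edges with weight below $1+\delta$ are declared open. Thinning gives $I(x)\le I_\delta(x)+\log(p_\delta/p)$.

Fix $\varepsilon>\varphi(x)/\delta$, and let $z=nx\in\mathbb N^d$. With probability tending to one, some self-avoiding path from $0$ to $z$ has weight at most $n+\delta\varepsilon n$. If it has $a$ backward steps and $a'$ edges of weight at least $1+\delta$, then $2a+a'\le\varepsilon n$. Mark all these steps. For each backward step $-e_j$, also mark a distinct forward step $e_j$; this is possible since $z_j\ge0$. There are $m\le\varepsilon n$ marked steps, and their total displacement lies in $\mathbb N^d$.

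The other steps form $m+1$ edge-disjoint oriented paths with weights below $1+\delta$. Fix their displacements $y_0,\dots,y_m$ and the directions of the marked steps. By the BK inequality [BK1], such paths exist with probability at most
$$\prod_i e^{-I_\delta(y_i)}\le e^{-I_\delta(z)+\varepsilon n\log(1/p)}.$$
For large $n$, the number of choices is at most
$$\sum_{m\le\varepsilon n}(2d)^m\binom{n+d(m+1)}{d(m+1)}\le e^{Cn\omega(\varepsilon)}.$$
Hence $I_\delta(x)\le C\omega(\varepsilon)$. Let $\varepsilon\downarrow\varphi(x)/\delta$. The last assertion of the theorem follows because $\varphi$ is continuous and $p_\delta\to p$ as $\delta\to0$. ∎

## 4 Proof of Theorem 2.1

### 4.1 Strategy of the proof

Each layer of $\mathbb Z^3$ carries planar oriented percolation, whose right edge is close to a Brownian motion. Through the vertical edges, each right edge pushes the one above it. Brownian motions that push each other in this way form Brownian last-passage percolation. Strong approximation was used to reach that model from sums of independent weights in [BM, BaS].

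Our difficulty is that a push moves a right edge into a different part of its layer, so it is not driven by one fixed random walk. We let the unexplored environment move with it, which does not change its law. The resulting error is only logarithmic per layer.

We will use the following monotonicity:
$$\varphi[n,X,k]\le\varphi[n',X',k]\qquad\text{if }0\le X\le X'\le n'\le n,\ k\ge0.\tag{4.1}$$
Indeed, $\varphi$ is even and convex in $X$, it is subadditive on the orthant, and $\varphi[1,0,0]=0$ by Theorem 1.1.

### 4.2 The planar right edge

A vertex *percolates* if an infinite open oriented path in its own layer starts from it. Two oriented paths in one layer cannot exchange order without meeting.

We use two estimates from [D, Sections 10 and 12]. The probability that a vertex has a finite cluster lasting $j$ steps is at most $Ce^{-cj}$. The same bound holds for the probability that none of $j$ given vertices at time $0$ percolates.

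**Lemma 4.1.** *In one layer, let $y_i$ be a vertex at time $i\ge0$ determined by the edges before time $i$. Toss an independent coin with success probability $p$ for each $i$. The first $i$ for which the coin succeeds and $y_i$ percolates exceeds $j$ with probability at most $Ce^{-cj}$.*

*Proof.* Test $y_0$. If its coin fails, go to $y_1$. Otherwise follow its cluster, and if that dies, start again at the first time it does not reach. Each trial uses fresh edges and succeeds with a fixed positive probability. The duration of a failed trial has an exponential tail. ∎

Let $\pi_i$ be the position of the rightmost vertex at time $i$ that is reachable from the half-line and percolates. Then $\pi$ is an open path. Indeed, the vertex $\pi_{i+1}$ has a reachable percolating parent. Either this is $\pi_i$, or it lies to the left of $\pi_i$; in the latter case any percolating child of $\pi_i$ must equal $\pi_{i+1}$.

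**Lemma 4.2.** *For each $M$ there is $C_M$ with the following property. If $N\ge2$ and $D\ge C_M\log N$, a layer can be coupled with a standard Brownian motion $B$ so that, with probability at least $1-N^{-M}$, for all real $y\in[0,N]$,*
$$r_{\lfloor y\rfloor}-\pi_{\lfloor y\rfloor}\le D,\qquad|r_{\lfloor y\rfloor}-\alpha y-\sigma B(y)|\le D.\tag{4.2}$$

*Proof.* Let $T_0<T_1<\cdots$ be the times at which $r_i=\pi_i$. Kuczek [K] (see also [SS, Section 2]) showed that the pairs
$$(\theta_j,\xi_j)=(T_j-T_{j-1},\ r_{T_j}-r_{T_{j-1}}),\qquad j\ge1,$$
are i.i.d., with the law of $(T_1,r_{T_1})$ given $T_0=0$. Moreover $\alpha=\mathbb E\xi_1/\mathbb E\theta_1$ and $\sigma^2=\operatorname{Var}(\xi_1-\alpha\theta_1)/\mathbb E\theta_1$. By Lemma 4.1, $T_0$ and $\theta_1$ have exponential tails. So does $|\pi_0|$, and $|\xi_j|\le\theta_j$.

Let $S(y)$ be the sum of the $\xi_j$ with $\theta_1+\dots+\theta_j\le y$. For such a process with exponential moments, the Komlós–Major–Tusnády theorem for cumulative processes [BS] provides a Brownian motion with
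$$\mathbb P\Big(\sup_{y\le N}|S(y)-\alpha y-\sigma B(y)|>C\log N+x\Big)\le Ce^{-cx}.$$
Finally, $r$ rises by at most $1$ per step, $\pi$ moves by $\pm1$, and $\pi\le r$. So for $y\le N$, both $r_{\lfloor y\rfloor}-\pi_{\lfloor y\rfloor}$ and $|r_{\lfloor y\rfloor}-S(y)|$ are at most $C(|\pi_0|+T_0+\max_{j\le N+1}\theta_j)$. ∎

### 4.3 Coupling with Brownian last-passage percolation

Let $(B_k)_{k\in\mathbb Z}$ be independent two-sided Brownian motions. For $u=(y,k)\le u'=(y',k')$ in $\mathbb R\times\mathbb Z$, put
$$L(u,u')=\max_{y=y_k\le\dots\le y_{k'+1}=y'}\ \sum_{j=k}^{k'}\big(B_j(y_{j+1})-B_j(y_j)\big).$$
By [B, GTW], $L(u,u')$ has the law of $\sqrt{y'-y}\,\lambda_{k'-k+1}$. Here $\lambda_k$ is the top eigenvalue of a $k\times k$ GUE matrix with entries of variance one. There are absolute constants such that, for all $k\ge1$,
$$\mathbb P\big(|\lambda_k-2\sqrt k|\ge xk^{-1/6}\big)\le Ce^{-cx}\qquad(x\ge0),\tag{4.3}$$
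$$\mathbb P\big(\lambda_k\ge2\sqrt k(1+\varepsilon)\big)\ge C_1^{-1}e^{-C_1k\varepsilon^{3/2}}\qquad(0<\varepsilon\le1).\tag{4.4}$$
These follow from [LR, Theorems 1 and 4]. For $x>2k^{2/3}$, (4.3) follows from Gaussian concentration about the median.

From now on $s>0$ is small, $\ell=\log(1/s)$ and $M=C_1+20$. Fix an even integer $D\asymp\ell$ so large that:

- (4.2), with $N=s^{-3}$, fails with probability at most $s^{M+4}$;
- the bound in Lemma 4.1, with $j=D$, is at most $s^{M+4}$.

Both couplings below start from independent *reference layers*, each coupled as in Lemma 4.2, with processes $r^k,\pi^k,B_k$. We build the true layer $k$ by translating step $i\to i+1$ of reference layer $k$ by an even integer $H_k(i)$. This integer depends only on the lower reference layers and on $r^k_0,\dots,r^k_i$. Given the lower layers, the true layer is therefore again i.i.d. All remaining edges, including the vertical ones, are sampled independently.

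**Proposition 4.3.** *Let $S$ be a finite set of vertices with times and layers in $[0,s^{-3}]$. There is a coupling in which, with probability at least $1-s^M$, every vertex $[n',X',k']$ with $n',k'\le s^{-3}$ that is reachable from $S$ satisfies*
$$X'\le\max\Big\{X+\alpha(n'-n)+\sigma L\big((n,k),(n',k')\big)+4D(k'-k+1)\Big\}.$$
*The maximum is over $[n,X,k]\in S$ with $n\le n'$ and $k\le k'$.*

*Proof.* Set $U_{-1}=-\infty$. Given $U_{k-1}$, let $f_k(i)$ be the maximum of $U_{k-1}(i)$ and the positions of the vertices of $S$ at time $i$ in layer $k$. Let $H_k(i)$ be the least multiple of $D$ that is at least
$$\max_{j\le i}\big(f_k(j)+D-r^k_j\big),$$
and put $U_k(i)=r^k_i+H_k(i)$. While this maximum is $-\infty$, set $U_k(i)=-\infty$ and do not translate.

Assume (4.2) in all layers up to $s^{-3}$. We claim that every reachable vertex $[i,X,k]$ in the stated range satisfies one of two conditions:

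- $X-H_k(i)\le\pi^k_i$; or
- $X-H_k(i)$ is reachable at time $i$ from the half-line in reference layer $k$.

Either condition gives $X\le U_k(i)$.

We argue by induction on $k$ and then on $i$. A vertex that belongs to $S$, or is entered from below, has $X\le f_k(i)\le U_k(i)-D$. It satisfies the first condition by (4.2).

Now take an open step inside the layer, keeping the shift $H_k(i)$ for the moment. The second condition is preserved. A vertex strictly to the left of $\pi^k_i$ is at least two units from it, so its child is weakly to the left of $\pi^k_{i+1}$. The vertex $\pi_i^k$ itself satisfies the second condition. If the shift then changes, it grows by at least $D$. The new reference position is then at most $r^k_{i+1}-D\le\pi^k_{i+1}$. This proves the claim.

Finally,
$$U_k(i)\le\max_{j\le i}\big(f_k(j)+r^k_i-r^k_j\big)+2D .$$
By (4.2), replacing $r_i^k-r_j^k$ with $\alpha(i-j)+\sigma(B_k(i)-B_k(j))$ costs a further $2D$. Iterate over the layers. ∎

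**Proposition 4.4.** *Let $1\le K\le2/s$ be an integer and let $|\varepsilon|\le1$. Put $n'=\lfloor K/s\rfloor-1$ and*
$$X_\varepsilon=\frac Ks\Big(\alpha+2\sigma\sqrt s\,(1+\varepsilon)-7sD\Big).$$
*Condition on any configuration of layer $0$ in which the origin percolates. With probability at least*
$$\mathbb P\big(\lambda_K\ge2\sqrt K(1+\varepsilon)\big)-s^M,$$
*the origin is connected to a percolating vertex $[n',X,K]$ with $X\ge X_\varepsilon$.*

*Proof.* Let $n=n'-KD$. We now place time $i$ of reference layer $k$ at true time $kD+i$. Set $W_0(i)=-i$, and for $1\le k\le K$ define
$$H_k(i)=\max_{j\le i\wedge n}\big(W_{k-1}(j)-D-r^k_j\big),\qquad W_k(i)=\pi^k_i+H_k(i).$$
The shifts are even and nondecreasing in $i$, so $W_k(i+1)\ge W_k(i)-1$.

We claim that, outside an event of small probability, for every $i\ge0$ layer $k$ contains a reachable vertex at time $kD+i$ with position at least $W_k(i)$. This holds for $k=0$. Suppose it holds for $k-1$.

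Fix $j\le n$. Apply Lemma 4.1 to the vertices directly above the rightmost reachable vertices of layer $k-1$, from time $(k-1)D+j$ on. The vertical edges serve as the coins. Except with probability $s^{M+4}$, we obtain an infinite open path $\gamma_j$ of reachable vertices in layer $k$, whose position at time $kD+j$ is at least $W_{k-1}(j)-D$. Assume this for all $j\le n$.

Given $i$, choose $j$ attaining the maximum in $H_k(i)$. The shift is constant on $[j,i]$. So $\pi^k+H_k(j)$ is an open path of the true layer during that interval. It starts at a position at most
$$r^k_j+H_k(j)=W_{k-1}(j)-D,$$
hence weakly to the left of $\gamma_j$. It either stays to the left of $\gamma_j$ or meets it. Both cases prove the claim. For $i=n$ the translated path stays open forever, so the vertex can be chosen to percolate.

If (4.2) also holds in layers $1,\dots,K$, iteration gives
$$W_K(n)\ge\alpha n+\sigma L\big((0,1),(n,K)\big)-4KD.$$
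All the exceptional events together have probability at most $s^M$.

Since $n\ge K/s-2KD$, we have $\sqrt{nK}\ge Ks^{-1/2}(1-2sD)$. For small $s$, the right side above is therefore at least $X_\varepsilon$ whenever $L\ge2\sqrt{nK}(1+\varepsilon)$. ∎

### 4.4 The location of the rim

Take $K=\lceil1/s\rceil$ and $\varepsilon=-\sqrt s$. By (4.3), the event in Proposition 4.4 has probability at least $1-2s^M$.

On the event that the origin percolates, we build an infinite open oriented path in stages. Each stage starts at a percolating vertex and ends at a percolating vertex $K$ layers higher. If the translate of the event in Proposition 4.4 occurs, we use the vertex it provides. Otherwise we climb one layer at a time, following an infinite open path in the current layer and applying Lemma 4.1.

Given the layers already used, the time needed for this fallback has second moment at most $CK^2$. The change in position is at most the change in time. By Cauchy–Schwarz, the increments of a stage therefore have:

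- conditional mean at most $n'+1\le K/s$ in time;
- conditional mean at least $X_\varepsilon-1$ in position;
- uniformly bounded conditional second moments.

By the martingale strong law, the average displacement per stage has a subsequential limit $[n'',X'',K]$ with $n''\le K/s$ and $X''\ge X_\varepsilon-1$. The shape theorem shows that this point is saturated. By (4.1), $[1,v,s]$ is saturated for
$$0\le v\le\frac sK(X_\varepsilon-1),$$
and the right side is at least $\alpha+2\sigma\sqrt s-Cs\ell$. This proves part 1 for $s>0$. The case $s=0$ follows by continuity.

### 4.5 The upper bound

In this subsection and the next, assume
$$8sD\le t\le\sigma\sqrt s .\tag{4.5}$$

Take $\varepsilon=t/(\sigma\sqrt s)$ and $K=\lceil\ell\varepsilon^{-3/2}\rceil$. For small $s$ we have $K\le2/s$ and $X_\varepsilon\ge vK/s$.

By (4.4) and the choice of $M$, the event in Proposition 4.4 has probability at least $cs^{C_1}$. The origin percolates with positive probability, and there are at most $n'+1\le 2s^{-2}$ possible endpoints. So some $z=[n',X,K]$ with $X\ge vK/s$ satisfies $\mathbb P(0\to z)\ge s^C$.

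Lemma 3.1 and (3.1) give $\varphi(z)\le C\ell$. By (4.1),
$$\varphi[1,v,s]\le\frac sK\varphi(z)\le Cs\varepsilon^{3/2}\le Cs^{1/4}t^{3/2}.\tag{4.6}$$

### 4.6 The lower bound

Assume that $\mu((1,1+\delta))=0$, with $\delta\le1$. Theorem 2.3 would lose a logarithm here, because its proof counts the exact locations of the closed edges. We instead record them only at the scale of the fluctuations.

For $u=(y,k)\le u'=(y',k')$, put
$$\bar L(u,u')=L(u,u')-(y'-y)-(k'-k).$$
For a power of two $b$, define the *cells*
$$Q_b(i,j)=\{(y,k)\in\mathbb R\times\mathbb Z:\ ib^3\le y\le(i+1)b^3,\ \ jb^2\le k-y\le(j+1)b^2\}.$$

**Lemma 4.5.** *There are absolute constants $C$ and $c_1\in(0,1)$ such that, for all such $b$ and all $i\in\{0,1\}$, $j\in\mathbb Z$, $x\in\mathbb R$,*
$$\mathbb P\Big(\sup\{\bar L(u,u'):u\in Q_b(0,0),\,u'\in Q_b(i,j),\,u\le u'\}\ge bx\Big)\le Ce^{-c_1x-c_1^2|j|}.$$

The proof is in the appendix.

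Let $b\ge2$ be a power of two with $m:=\lfloor b^3/s\rfloor\le s^{-2}$. We choose it at the end; no constant below depends on it. Define the linear function
$$\mathcal E[n,X,k]=\frac{\sqrt s}\sigma(X-\alpha n-4Dk)-sn-k .$$
By (4.5), $\mathcal E[1,v,s]\ge t\sqrt s/(2\sigma)$.

Partition $\mathbb Z^3$ into finite *boxes* according to the three indices
$$\lfloor sn/b^3\rfloor,\qquad\lfloor(k-sn)/b^2\rfloor,\qquad\lfloor\mathcal E/b\rfloor .$$
For small $s$, one lattice step changes $\mathcal E$ by at most $2$, and each index by at most $1$.

Write $\mathcal B\leadsto\mathcal B'$ if an open oriented path with fewer than $m$ steps leads from the box $\mathcal B$ to a neighbor of a vertex of $\mathcal B'$. Let $(i,j,h)$ be the indices of $\mathcal B'$ minus those of $\mathcal B$. The event is empty unless $|i|\le2$ and $|j|\le m+2$.

Apply Proposition 4.3 to a translate of $\mathcal B$, and rescale Brownian time by $s$. Outside an event of probability $s^M$, every $z'=[n',X',k']$ reached from $\mathcal B$ in fewer than $m$ steps satisfies
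$$\mathcal E(z')\le\max_{z=[n,X,k]\in\mathcal B,\ n\le n',\ k\le k'}\Big(\mathcal E(z)+\bar L\big((sn,k),(sn',k')\big)\Big)+1 .$$
The law of $\bar L$ between two cells depends only on the difference of their indices. Applying Lemma 4.5 to the at most $27$ boxes that can contain the end of the open path gives
$$\mathbb P(\mathcal B\leadsto\mathcal B')\le C\min\big(1,e^{-c_1h-c_1^2|j|}\big)+s^M.\tag{4.7}$$

For a constant $\eta\in(0,1)$, define weights
$$w(h)=\begin{cases}\eta\,e^{c_1h/2},&h<\ell-1,\\ e^{c_1h/2},&\ell-1\le h\le\ell+2,\\0,&h>\ell+2.\end{cases}$$
We have
$$e^{c_1h/2}\min\big(1,e^{-c_1h-c_1^2|j|}\big)\le e^{-c_1|h|/4-c_1^2|j|/4}.$$
So (4.7) gives, for every $\mathcal B$,
$$\sum_{\mathcal B'}w(h)\,\mathbb P(\mathcal B\leadsto\mathcal B')\le C\eta+Ce^{-c_1\ell/4}+Cs^{M-3}\le\frac12,\tag{4.8}$$
once $\eta$ is fixed small enough and $s$ is small.

Let $z$ be a lattice point nearest to $R[1,v,s]$, with $R$ large. Suppose that
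$$T(0,z)\le|z|_1+\delta R/m.\tag{4.9}$$
Take a self-avoiding geodesic, and call a step *exceptional* if it is backward or uses a closed edge. The geodesic has at most $R/m$ exceptional steps and at most $3R$ steps in all.

Cut it into pieces. A piece ends after a step if any of the following holds:

- the step is exceptional;
- the piece has $m$ steps;
- $\mathcal E$ has grown by at least $\ell b$ since the piece began.

Let $\mathcal B_0\ni0,\mathcal B_1,\dots,\mathcal B_J\ni z$ be the boxes of the successive endpoints. The events $\mathcal B_{q-1}\leadsto\mathcal B_q$ occur disjointly. Every increment $h_q$ of the third index is at most $\ell+2$. A piece ended by the third rule has $h_q\ge\ell-1$, and there are at most $4R/m+1$ other pieces. Hence
$$\prod_q w(h_q)\ge\eta^{4R/m+1}\exp\Big(\frac{c_1}2\lfloor\mathcal E(z)/b\rfloor\Big).$$
By the BK inequality and (4.8), the expected total weight of all disjointly occurring sequences of boxes starting at $\mathcal B_0$ is at most $\sum_{J\ge1}2^{-J}=1$. Since $m\ge b^3/(2s)$, Markov's inequality bounds the probability of (4.9) by
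$$C\exp\Big\{R\Big(\frac{8s\log(1/\eta)}{b^3}-\frac{c_1t\sqrt s}{4\sigma b}\Big)\Big\}.$$

Fix a large constant $A$, and choose $b$ with
$$A\sqrt s/t\le b^2<4A\sqrt s/t .$$
By (4.5), $b\ge2$ and $m\le Cs^{-7/4}\le s^{-2}$, as required. For $A$ large, the probability above tends to zero as $R\to\infty$. The shape theorem now gives
$$\varphi[1,v,s]\ge\frac\delta m\ge\frac{\delta s}{b^3}\ge cs^{1/4}t^{3/2}.\tag{4.10}$$

### 4.7 Conclusion

The bounds (4.6) and (4.10) prove part 2 in the range (4.5). It remains to treat $t>\sigma\sqrt s$, where we allow $s=0$.

Put $a=v-\alpha$, so that $t\le a\le3t$. Consider $\psi(s')=\varphi[1,v,s']$ for $s'\ge0$. This function is nonnegative, convex and Lipschitz. For small $a$, part 1 shows that it vanishes at $s_1=(a/\sigma)^2$. Hence it is nonincreasing on $[0,s_1]$, and
$$\psi(s)\le Cs_1\le Ct^2 .$$
At $s_2=(a/3\sigma)^2\in[s,s_1]$, the corresponding value of $t$ is $\sigma\sqrt{s_2}$. If $\mu$ has a gap, (4.10) applies there and gives
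$$\psi(s)\ge\psi(s_2)\ge cs_2\ge ct^2 .$$
Since $t^2\asymp t^{3/2}(t+\sqrt s)^{1/2}$ in this range, the proof is complete. ∎

## 5 Proof of Theorem 2.2

As in [M, AD], we exhibit a local pattern in which paying for one closed edge buys a long useful step. Such modification arguments go back to [BK2]. The proof in [AD] places the pattern at the planar right edge. We place it by deleting a slab and inserting it again, which needs no planarity.

For $u\in\mathbb R^d$, let
$$G_n(u)=\max_{z\in\mathbb N^d,\ |z|_1=n}\big(u\cdot z-N(z)\big).$$
The sequence $\mathbb EG_n(u)$ is superadditive, so $\Gamma(u)=\lim_n\mathbb EG_n(u)/n$ exists. If $\gamma$ is an optimal path for $G_n(u)$ and has $N(\gamma)$ closed edges, then
$$G_n(2u)\ge2G_n(u)+N(\gamma).\tag{5.1}$$

**Lemma 5.1.** *If $\beta:=\max_ju_j-\Gamma(u)>0$, then $\Gamma(2u)\ge2\Gamma(u)+e^{-C/\beta}$.*

*Proof.* Let $u_j$ be a largest coordinate. A straight path shows that $\beta\le1$. Put $a=\lceil4/\beta\rceil$. For infinitely many multiples $n$ of $a$,
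$$\mathbb EG_n(u)-\mathbb EG_{n-a}(u)\le a\big(\Gamma(u)+\beta/4\big)=a(u_j-3\beta/4).$$
Fix such an $n$ and $i\in\{0,a,\dots,n-a\}$. The *level* of a vertex is the sum of its coordinates.

From the configuration $\chi$ of open and closed edges, form $\hat\chi$ by deleting the slab between levels $i$ and $i+a$ and translating the later edges by $-ae_j$. Then $\hat\chi$ is i.i.d. and independent of the slab. Let $\hat G$ be the value of $G_{n-a}(u)$ in $\hat\chi$. Choose an optimal path in $\hat\chi$ by a fixed rule, and let $y$ be its vertex at level $i$.

Let $F$ be the set of the $da$ oriented edges whose heads are $y+e_j,\dots,y+ae_j$. Let $\mathcal P$ be the event that, in $\chi$, the $a-1$ edges joining these heads are open and the other edges of $F$ are closed. Obtain $\chi'$ from $\chi$ by resampling $F$. Then $\chi'$ is i.i.d., it is independent of $\mathcal P$, and $\mathbb P(\mathcal P)\ge(p(1-p))^{da}$.

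Insert the straight segment from $y$ to $y+ae_j$ into the chosen path. This shows that
$$Y:=G_n(u;\chi')-\hat G-au_j+a\ge0,$$
and that on $\mathcal P$,
$$G_n(u;\chi)\ge\hat G+au_j-1 .$$
We have $\mathbb EY\le a(1-3\beta/4)$ and $a-1\ge a(1-\beta/4)$. Markov's inequality therefore gives $\mathbb P(Y<a-1)\ge\beta/2$.

On $\mathcal P\cap\{Y<a-1\}$ we have $G_n(u;\chi)>G_n(u;\chi')$. So every optimal path in $\chi$ uses an edge of $F$, and the first such edge is closed. Summing over the $n/a$ slabs,
$$\mathbb EN(\gamma)\ge\frac na\cdot\frac\beta2\,(p(1-p))^{da}\ge ne^{-C/\beta}.$$
Now use (5.1). ∎

*Proof of Theorem 2.2.* A subgradient $\zeta\in\partial g(y)$ satisfies $\zeta\cdot z\le g(z)$ for all $z$, with equality at $y$. Put
$$u=\frac{\zeta-(1,\dots,1)}{2\bar\tau}.$$
Then $|u|_\infty\le C$ and $u\cdot y\ge0$. By (3.1), $2u\cdot z\le\mathbb EN(z)$ for $z\in\mathbb N^d$.

Changing the edges between two consecutive levels changes $N(z)$ by at most $1$. Azuma's inequality thus gives
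$$\mathbb EG_n(2u)\le\mathbb E\max_{z\in\mathbb N^d,\ |z|_1=n}\big(\mathbb EN(z)-N(z)\big)\le C\sqrt{n\log n}.$$
So $\Gamma(2u)\le0$, and $\Gamma(u)\le0$ by (5.1).

Lemma 3.1 gives $\Gamma(u)\ge u\cdot x'-5I(x')$ for rational $x'\in\Delta$. Let $x'\to x$ and use Theorem 2.3. We obtain
$$\Gamma(u)\ge u\cdot x\ge-C|x-y|_1 .$$
If $\max_ju_j>0$, then Lemma 5.1 applies with $\beta\ge\max_ju_j$, and
$$\exp\big(-C/\max_ju_j\big)\le C|x-y|_1 .$$
Since $\zeta$ is bounded, this proves (2.1).

For part 1, take $y=x$. Then $\zeta_j\le1$ for all $j$, and $\zeta\cdot x=1$ forces $\zeta_j=1$ whenever $x_j>0$. If $x_j=0$, changing the sign of $\zeta_j$ gives another subgradient, so $|\zeta_j|\le1$. Thus $\zeta$ is a subgradient of $|\cdot|_1$ at $x$. The converse holds because $g\ge|\cdot|_1$, with equality at $x$.

For part 2, we may assume $y_j\ge x_j/2$ for all $j$. Then $u\cdot y\ge0$ and (2.1) give $|u|_\infty\le C_x/\log(1/|x-y|_1)$. Since $u\cdot x\le0$,
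$$\varphi(y)=2\bar\tau\,u\cdot y\le2\bar\tau\,u\cdot(y-x),$$
which finishes the proof. ∎

## Appendix: proof of Lemma 4.5

We follow the chaining method of Basu, Sidoravicius and Sly [BSS]. The function $\bar L$ is superadditive. For $u'-u=(n,k)$, it has the law of
$$\sqrt n\,\big(\lambda_{k+1}-2\sqrt{k+1}\big)-\big(\sqrt{k+1}-\sqrt n\big)^2+1.\tag{A.1}$$
Define the *anchor* of $Q_a(i,j)$ to be $\big((i-8)a^3,\ (i-8)a^3+ja^2\big)$. Let $o$ be the anchor of $Q_b(0,0)$. We first show that
$$\mathbb P\Big(\inf_{u\in Q_b(0,0)}\bar L(o,u)\le-bx\Big)\le Ce^{-cx}\qquad(x\ge0).\tag{A.2}$$

For $a\ge2$, a cell of scale $a$ is the union of $32$ cells of scale $a/2$. The displacement $(n,k)$ from its anchor to the anchor of any of these has $7a^3\le n\le8a^3$ and $0\le k-n\le a^2$. By (A.1) and (4.3), the value of $\bar L$ along this link is below $-ax$ with probability at most $Ce^{-cx}$.

For a cell of scale $1$, the infimum of $\bar L$ from its anchor to its points has the same tail bound. To see this, stay on one Brownian line and jump at the last moment.

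There are at most $32^{q+1}$ links leaving the anchors of scale $2^{-q}b$. By a union bound, with probability at least $1-Ce^{-cx}$, for every $q$ all of them have value at least $-2^{-q}b\,(x+C(q+1))$. Summing along nested cells proves (A.2).

The reflection $(y,k)\mapsto(-y,-k)$ preserves the model and reverses paths. So the analogue of (A.2) holds for $\inf_{u'\in Q_b(i,j)}\bar L(u',o')$, where
$$o'=\big((i+9)b^3,\ (i+9)b^3+(j+1)b^2\big).$$

We may assume that some $u\in Q_b(0,0)$ and $u'\in Q_b(i,j)$ satisfy $u\le u'$. For every such pair,
$$\bar L(u,u')\le\bar L(o,o')-\bar L(o,u)-\bar L(u',o').$$
Here $o'-o=(n,k)$ has $n=(17+i)b^3$ and $k=n+(j+1)b^2\ge8b^3$. Hence
$$\big(\sqrt{k+1}-\sqrt n\big)^2\ge c\,\frac{(|j|-2)_+^2\,b^4}{b^3(1+|j|)}\ge b\,(c|j|-C),$$
while $\sqrt n\,(k+1)^{-1/6}\le Cb$.

Combining (A.1), (4.3) and (A.2), the supremum in the lemma is at least $b(x-c_1|j|)$ with probability at most $Ce^{-c_1x}$, for a small constant $c_1$ and all $x\ge0$. For $x<0$ this bound is trivial once $C\ge1$. Replace $x$ by $x+c_1|j|$. ∎
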